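\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}

\title{Approximate Nearest Neighbors in Optimal Space,\\ for Every Ambient and Intrinsic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of bits needed to represent a set $X$ of $n$ points in $\{-\Phi,\ldots,\Phi\}^d$, so that $(1+\epsilon)$-approximate Euclidean nearest neighbors of $q$ new points can be reported with probability $1-\delta$. We determine this number up to an absolute constant factor, with no assumption relating the six parameters, and including the deterministic case $\delta=0$. We further show that it is governed by the intrinsic dimension of the data. If $X$ has doubling dimension $\lambda$, then $O(\epsilon^{-2}(\lambda+\log(q/\delta))+\log\log(d\Phi))$ bits per point suffice, apart from the cost of naming the points and a total of $O(\log d)$ further bits. Fewer bits suffice when $d$ is small, and we prove a matching lower bound for this refinement as well. The previous bound, due to Indyk and Wagner, was $O(\epsilon^{-2}\log n\log(1/\epsilon))$ bits per point for polynomially bounded parameters.
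\end{abstract}

\section{Introduction}

In the $(1+\epsilon)$-approximate nearest neighbor problem, a set $X$ of $n$ points in $\R^d$ is preprocessed into a data structure. When a query $y$ arrives, the structure has to name a point of $X$ that is at most $1+\epsilon$ times farther from $y$ than the closest one. Large collections of vectors are routinely searched in compressed form, so it is natural to ask how many bits such a structure must keep.

Indyk and Wagner~\cite{IW18} showed that the answer is less than what one gets by storing a Johnson--Lindenstrauss projection~\cite{JL84}. For polynomially bounded parameters, their sketch takes $O(\epsilon^{-2}\log n\log(1/\epsilon))$ bits per point. They also proved a lower bound of $\Omega(\epsilon^{-2}\log n)$ bits per point. It requires dimension $d=\Omega(\epsilon^{-2}\log n)$, failure probability below $1/n^2$, coordinates as large as $1/\epsilon$, and $\epsilon\geq n^{-0.5+\Omega(1)}$. Table~\ref{tbl} lists the known upper bounds.

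\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
 & Bits per point & Comments\\
\hline
\cite{JL84} & $\epsilon^{-2}\log^2n$ & All distances from a new point\\
\cite{IW22} & $\epsilon^{-2}\log n$ & Distances inside $X$ only\\
\cite{IW18} & $\epsilon^{-2}\log n\log(1/\epsilon)$ & Nearest neighbor\\
\cite{IW18}, unprojected & $(d+\log n)\log(1/\epsilon)$ & Nearest neighbor\\
\hline
This paper & $d\log\big(1+\frac{\min\{\log n,d\}}{\epsilon^2d}\big)+\log n$ & Nearest neighbor; tight for every $d$\\
This paper & $\epsilon^{-2}(\lambda+\log(q/\delta))+\log\log n$ & Doubling dimension $\lambda$; add $\log n$\\
 & & if the numbering is prescribed\\
\hline
\end{tabular}
\caption{Sketch sizes up to constant factors, when $d\leq n$, $\Phi=n^{\Theta(1)}$, and $q,1/\delta,1/\epsilon\leq n^{O(1)}$.}
\label{tbl}
\end{table}

Subsequent and related results leave the question open. The factor $\log(1/\epsilon)$ was removed in~\cite{IW22} for distances within $X$, but that sketch does not handle new points. Alon and Klartag~\cite{AK17} found the optimal size, in every dimension, for approximating inner products with \emph{additive} error; see also~\cite{GGX25}. Such a guarantee concerns one distance scale, whereas a nearest neighbor may lie at any scale. Indyk and Naor~\cite{IN07} showed that a random projection to $O(\epsilon^{-2}\lambda\log(2/\epsilon))$ dimensions preserves an approximate nearest neighbor with constant probability, where $\lambda$ is the doubling dimension of $X$. This bounds the number of coordinates but not the number of bits. Herold et al.~\cite{HNS25} treat $d\gg n$ with structures that read few coordinates of the query, at a higher cost in space.

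\paragraph{Our results}
Suppose that the coordinates are integers in $[-\Phi,\Phi]$, and that $q$ queries must all be answered correctly with probability $1-\delta$ (see Section~\ref{s:formal}). For $k\in[1,\infty]$, define
\[
 B(k)=d\log\left(1+\min\left\{\frac{k}{\epsilon^2d},\ \frac1{\epsilon^2},\ \Phi\right\}\right)+\log\log(4d\Phi).
\]
The first term is always $O(k/\epsilon^2)$. It has this order when $d\geq k/\epsilon^2$, and for large $\Phi$ it decreases to $d\log(1+\epsilon^{-2})$ when $d\leq k$.

\begin{theorem}\label{thm:all}
For all $d,\Phi,q\geq1$, $2\leq n\leq(2\Phi+1)^d$, $0<\epsilon\leq1$ and $0\leq\delta\leq1/3$, the optimal sketch size for the all-nearest-neighbors problem is
\[
 \Theta\Big(n\big(B(\log(nq/\delta))+\log n\big)+\log d\Big)\quad\text{bits.}
\]
\end{theorem}

In the setting of~\cite{IW18}, this removes the factor $\log(1/\epsilon)$ and an additive term $d\log\Phi$.\footnote{The leading term of \cite[Theorem 1.1]{IW18} is printed with $\log n$. Its proof projects to dimension $\epsilon^{-2}\log(nq/\delta)$, so this factor should be read as $\log(nq/\delta)$. The two agree when $q/\delta\leq n^{O(1)}$. Theorem~\ref{thm:all} shows that the correction is needed in general: take $q=1$, $d=\Phi=n$, $\epsilon=n^{-0.1}$ and $\log(1/\delta)=\sqrt n$.} It also settles the ranges that their lower bound excludes, such as low dimension, a single query with constant error, and small coordinates. For $\delta=0$ it gives a deterministic sketch that is correct on every query.

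The number $\log n$ inside $B$ is only the worst case of a finer parameter. The doubling dimension of $X$ is at most $\log n$ and at most $O(d)$, and it can be much smaller than both.

\begin{theorem}\label{thm:ub}
Suppose that $X$ has doubling dimension at most $\lambda$, and let $k=\lambda+\log(q/\delta)$. Then the all-nearest-neighbors problem has a sketch of
\[
 \lceil\log n!\rceil+O\big(nB(k)+\log d\big)\quad\text{bits.}
\]
The term $\lceil\log n!\rceil$ can be dropped if the sketching algorithm may renumber the points. If $k\geq d$, the sketch is deterministic and never errs. With $B(k)\log d$ in place of $\log d$, sketching and querying take polynomial time.
\end{theorem}

For example, take constant $\lambda,\epsilon,q,\delta$ and $d,\Phi\leq n^{O(1)}$. After reordering the data, $O(\log\log n)$ bits per point are enough. The next theorem shows that this refinement is also tight.

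\begin{theorem}\label{thm:lb}
There is a constant $C$ with the following property. Suppose that $\lambda\geq C$ and $n\leq(2\Phi)^{\lambda/C}$, and let $k=\min\{\lambda,\log n\}+\log(q/\delta)$. Then any sketch for datasets of doubling dimension at most $\lambda$ must use
\[
 \Omega\big(n(B(k)+\log n)+\log d\big)\quad\text{bits.}
\]
If in addition $n\leq(2\Phi)^{d/C}$ and $\min\{\Phi,1/\epsilon\}\geq C$, then $\Omega(nB(k))$ bits are needed even when the points may be renumbered.
\end{theorem}

Some bound on $n$ is unavoidable here, since a dataset of doubling dimension $\lambda$ has at most $(4\sqrt d\Phi)^\lambda$ points. Theorem~\ref{thm:all} follows by taking $\lambda=\log n$ in Theorem~\ref{thm:ub} and $\lambda=C\log n$ in Theorem~\ref{thm:lb}. These two theorems are proved in Section~\ref{s:ann} and Appendix~\ref{s:lb}, respectively.

\paragraph{Our techniques}
The sketch of~\cite{IW18} pays $\log(1/\epsilon)$ for two reasons. It locates points to relative precision $\epsilon$, and it keeps $\log(1/\epsilon)$ tree levels above every isolated cluster. Randomized rounding addresses the first, as in~\cite{AK17,IW22}. The second is specific to new points: a query may be $1/\epsilon$ diameters away from a cluster, and its answer may still depend on the exact position of that cluster.

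We avoid recovering this position. For two nearby data points $p$ and $x=p+v$,
\[
 \norm{y-x}^2-\norm{y-p}^2=\norm v^2+2\ip pv-2\ip yv ,
\]
so the position enters through a single number. We replace $v$ by a short randomized estimate $\hat v$, and store $\norm v^2+2\ip p{\hat v}$ in $O(\log(1/\epsilon))$ bits by reducing it modulo about $\norm v^2/\epsilon$. Because the same $\hat v$ appears in both inner products, the error depends on $y-p$ and not on $y$. If $y$ is too far away for the residue to be lifted correctly, the whole comparison is negligible.

We attach such a sketch to each edge of a net tree~\cite{KL04,HM06}. The errors along a path decay geometrically, and a chaining argument in the spirit of~\cite{IN07} replaces $\log n$ by $\lambda$. To compare different branches, we need absolute positions at only $O(n)$ pairs of a point and a scale, and only for queries at that scale. As in~\cite{IW18}, the query itself helps to recover them. We use syndromes instead of hashing, so recovery takes polynomial time and can be made deterministic.

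The lower bound packs independent small instances into the cube. Two-point instances account for the dependence on $q/\delta$, through augmented indexing as in~\cite{JW13,MWY13}. Larger clusters account for $\lambda$, and a martingale argument accounts for $\log\log(4d\Phi)$. The natural hard queries are sparse and need coordinates of size $1/\epsilon$. To cover every $\Phi$, we spread them out using theorems of Kashin~\cite{Kas77} and Spencer~\cite{Spe85}.

\section{Formal Problem Statements}\label{s:formal}

We work in the one-way communication model of~\cite{IW18}. Let $G=\{-\Phi,\ldots,\Phi\}^d$. Alice holds distinct points $x_1,\ldots,x_n\in G$, which form the set $X$. Bob holds $y_1,\ldots,y_q\in G$. Alice sends Bob a string of fixed length, called the \emph{sketch}. Both players know the parameters, and their coins are private. Norms are Euclidean unless marked otherwise, logarithms are binary, and $\log(q/0)=\infty$. All hidden constants are absolute.

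\paragraph{All-nearest-neighbors:}
Bob outputs $i_1,\ldots,i_q\in[n]$. For every input, with probability at least $1-\delta$,
\[
 \norm{y_j-x_{i_j}}\leq(1+\epsilon)\min_{i\in[n]}\norm{y_j-x_i}\qquad\text{for all }j\in[q].
\]
In the variant with \emph{renumbering}, Alice also picks a permutation $\pi$ of $[n]$, which she does not send, and Bob outputs $\pi(i_1),\ldots,\pi(i_q)$. This models an application that stores its records in the order chosen by the sketch.

\paragraph{Doubling dimension:}
$X$ has doubling dimension at most $\lambda$ if each subset of $X$ can be covered by at most $2^\lambda$ sets of at most half its diameter. By iterating, for $\Delta\geq a>0$,
\begin{equation}\label{eq:pack}
 \text{a subset of diameter $\leq\Delta$ with pairwise distances $\geq a$ has at most $(2\Delta/a)^\lambda$ points.}
\end{equation}

\section{Basic Sketch}\label{s:sketch}

This section describes what Alice sends. The proofs of Lemmas~\ref{l:marked}--\ref{l:range} appear in Appendix~\ref{s:deferred}.

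\subsection{Net Tree}

\paragraph{Tree construction}
Let $N_\ell=X$ for $\ell\leq0$. For $\ell\geq1$, let $N_\ell$ be a maximal subset of $N_{\ell-1}$ with pairwise distances at least $2^\ell$. At level $L=\lceil\log(4\sqrt d\Phi)\rceil$ one point remains, and it is the root. Each $x\in N_{\ell-1}\setminus N_\ell$ picks a \emph{parent} $p(x)\in N_\ell$ with $\norm{x-p(x)}<2^\ell$. We say that this edge has \emph{level} $\ell(x)=\ell$. The result is a tree whose vertices are the $n$ data points.

\paragraph{Notation}
Let $a_\ell(x)$ be the first point of $x,p(x),p(p(x)),\ldots$ that lies in $N_\ell$. The edges between $x$ and $a_\ell(x)$ have distinct levels, all at most $\ell$. Hence
\begin{equation}\label{eq:anc}
 \norm{x-a_\ell(x)}<2^{\ell+1},\qquad \norm{a_\ell(x)-a_{\ell+1}(x)}<2^{\ell+1}.
\end{equation}

\paragraph{Marked pairs}
For $-5\leq\ell\leq L$ and $u\in N_\ell$, the pair $(u,\ell)$ is \emph{marked} if some other point of $N_\ell$ lies within distance $44\cdot2^\ell$ of $u$.

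\begin{lemma}\label{l:marked}
There are at most $14n$ marked pairs.
\end{lemma}

\subsection{Edge and Range Sketches}

For $0<\eta\leq1$ and $\kappa\in[1,\infty]$, let $F_\eta(\kappa)=d\log\big(1+\min\{\kappa,d\}/(\eta^2d)\big)$. This is essentially the function that governs additive error in~\cite{AK17}. By concavity of the logarithm,
\begin{equation}\label{eq:F}
 \min\{d,\kappa/\eta^2\}\leq F_\eta(\kappa)\leq2\kappa/\eta^2,\qquad F_\eta(\kappa)\geq\min\{\kappa,d\}\log(1+\eta^{-2}),
\end{equation}
and changing $\eta$ or $\kappa$ by a constant factor changes $F_\eta(\kappa)$ by at most a constant factor.

In the next two lemmas, $\eta\leq1/2$ and $r$ are powers of two known to both players. Both sketches run in polynomial time. For $\kappa=\infty$ they are deterministic. For finite $\kappa$ they use a shared random matrix, which can be described in $O(F_\eta(\kappa)\log d)$ bits.

\begin{lemma}[Edge sketch]\label{l:edge}
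Let $x,p\in\R^d$ satisfy $\norm{x-p}\leq r$. There is a sketch of $O(F_\eta(\kappa))$ bits from which, given $y$, one computes an estimate $E$ of $\Delta=\norm{y-x}^2-\norm{y-p}^2$. For every fixed $y$ and $R\geq\max\{r,\norm{y-p}\}$:
\begin{itemize}
\item[(a)] If $R\leq r/\eta$ and $1\leq t\leq\eta^{-2}$, then $|E-\Delta|\leq3\eta\sqrt t\,rR$ with probability at least $1-2^{-\kappa t}$.
\item[(b)] If $R>r/\eta$, then $|E-\Delta|\leq10rR$ always.
\end{itemize}
\end{lemma}

The second sketch has the functionality of the single-scale sketch of~\cite{KOR00}, but its size adapts to $d$.

\begin{lemma}[Range sketch]\label{l:range}
Let $u\in G$ and $r\geq1/2$. There is a sketch from which, given $y\in G$, one computes a number $E$ with the guarantee
\[
 \big|E-\min\{\norm{y-u}^2,r^2\}\big|\leq7\eta r^2
\]
in the following sense.
\begin{itemize}
\item[(a)] For finite $\kappa$, the size is $O(F_\eta(\kappa)+\kappa+\log\log(4d\Phi))$, and the guarantee holds for each $y$ with probability at least $1-3\cdot2^{-\kappa}$.
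\item[(b)] For $\kappa=\infty$, the size is $O(F_\eta(\infty))$, and the guarantee holds whenever $\norm{y-u}\leq r/\eta$.
\end{itemize}
\end{lemma}

\subsection{Sketch Size}

Let $k=\lambda+\log(q/\delta)$. If $\Phi$ attains the minimum in the definition of $B(k)$, Alice sends the points verbatim, and Theorem~\ref{thm:ub} holds. So we assume that $B(k)=F_\epsilon(k)+\log\log(4d\Phi)$.

Let $\eta$ be the largest power of two that is at most $2^{-13}\epsilon$. Set $\kappa=\lceil8k\rceil+5$ if $k<d$, and $\kappa=\infty$ otherwise. The sketch consists of the following.
\begin{enumerate}
\item The shape of the tree, the level of each edge, and the list of marked pairs.
\item For each edge $(x,p(x))$, an edge sketch with parameters $(\eta,\kappa)$ and $r=2^{\ell(x)}$.
\item For each marked pair $(u,\ell)$, two range sketches of $u$ with $r=2^{\ell+4}$. The \emph{fine} one has parameters $(\eta,\kappa)$. The \emph{coarse} one has parameters $(2^{-11},\kappa+\lceil\log(L+6)\rceil)$ if $\kappa$ is finite, and is a copy of the fine one otherwise.
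\item The permutation from the preorder of the tree to the original numbering. It is omitted if renumbering is allowed.
\end{enumerate}

\begin{lemma}\label{l:size}
Items 1--3 take $O(nB(k))$ bits, and item 4 takes $\lceil\log n!\rceil$ bits. The shared matrices can be described in $O(B(k)\log d)$ bits.
\end{lemma}
\begin{proof}
The shape takes $2n$ bits. List the marked levels of each vertex in preorder. By Lemma~\ref{l:marked}, item 1 then takes $O(n\log L)=O(n\log\log(4d\Phi))$ bits, and there are $O(n)$ edge and range sketches. We have $F_\eta(\kappa)=O(F_\epsilon(k))$. If $\kappa$ is finite, then \eqref{eq:F} gives $\kappa=O(F_\epsilon(k))$, and a coarse sketch takes $O(\kappa+\log\log(4d\Phi))$ bits. Sketches with the same parameters use the same matrix, so there are at most two matrices.
\end{proof}

\section{Approximate Nearest Neighbor Search}\label{s:ann}

Bob treats each query $y$ separately. From the coarse sketch of $(u,\ell)$ he gets an estimate $E$ and sets $\rho_\ell(u)=\sqrt{\max\{E,0\}}$. When the guarantee of Lemma~\ref{l:range} holds, the inequality $7\cdot2^{-11}<2^{-8}$ gives
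\begin{equation}\label{eq:coarse}
 \big|\rho_\ell(u)-\min\{\norm{y-u},16\cdot2^\ell\}\big|\leq2^\ell .
\end{equation}

\paragraph{Algorithm Descend:}
Set $V_L=N_L$. For $\ell=L-1,L-2,\ldots,-5$:
\begin{enumerate}
\item Let $W_\ell=\{u\in N_\ell:a_{\ell+1}(u)\in V_{\ell+1}\}$. If $|W_\ell|=1$, set $V_\ell=W_\ell$ and go to the next level.
\item Compute $\rho_\ell(u)$ for all $u\in W_\ell$. If a required sketch is missing, return any point of $W_\ell$.
\item If $\rho_\ell(u)>5\cdot2^\ell$ for all $u\in W_\ell$, return Finish$(\ell+1)$.
\item Otherwise set $V_\ell=\{u\in W_\ell:\rho_\ell(u)\leq9\cdot2^\ell\}$.
\end{enumerate}
If the loop ends, return any point of $V_{-5}$.

\paragraph{Subroutine Finish$(s)$:}
If $|V_s|=1$, give its point the score $0$. Otherwise, give each $u\in V_s$ the estimate from the fine sketch of $(u,s)$. For every $x$ with $a_s(x)\in V_s$, the score of $x$ is the score of $a_s(x)$ plus the sum of the edge estimates on the path between them. Return a point of least score.

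\paragraph{Analysis.}
Fix $y$, let $x^*$ be a nearest neighbor of $y$, and let $R=\norm{y-x^*}$. We first take $\kappa$ finite. Consider the following events, whose definitions do not refer to the run of the algorithm.
\begin{itemize}
\item[(E1)] Inequality \eqref{eq:coarse} holds for each marked $(u,\ell)$ with $\norm{u-a_\ell(x^*)}\leq44\cdot2^\ell$.
\item[(E2)] The fine sketch meets its guarantee for each marked $(u,\ell)$ with $2^\ell<R\leq6\cdot2^\ell$ and $\norm{y-u}\leq10\cdot2^\ell$.
\item[(E3)] For each edge with $\norm{y-p(x)}\leq12R$ and $12\eta R\leq2^{\ell(x)}<R$, the error of its estimate is at most $72\eta\sqrt t\,2^{-t}R^2$, where $t=\lceil\log(R/2^{\ell(x)})\rceil$.
\end{itemize}

\begin{lemma}\label{l:events}
The three events hold together with probability at least $1-\delta/(2q)$.
\end{lemma}
\begin{proof}
By \eqref{eq:pack}, (E1) concerns at most $2^{8\lambda}$ pairs on each of $L+6$ levels, so it fails with probability at most $3\cdot2^{8\lambda-\kappa}$. Event (E2) concerns at most $2^{8\lambda}$ pairs on each of three levels, so it fails with probability at most $9\cdot2^{8\lambda-\kappa}$.

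In (E3) we have $1\leq t\leq\eta^{-2}$ and $2^{-t}R\leq2^{\ell(x)}<2^{1-t}R$. Lemma~\ref{l:edge}(a), with $12R$ in place of $R$, gives the stated error with probability at least $1-2^{-\kappa t}$. The edges with a given $t$ share a level $\ell$. Their lower endpoints lie in $N_{\ell-1}$ and within $13R$ of $y$, so by \eqref{eq:pack} there are at most $(52\cdot2^{t+1})^\lambda\leq2^{8\lambda t}$ of them. Thus (E3) fails with probability at most $\sum_{t\geq1}2^{(8\lambda-\kappa)t}\leq2\cdot2^{8\lambda-\kappa}$. The total is $14\cdot2^{8\lambda-\kappa}\leq\delta/(2q)$.
\end{proof}

\begin{lemma}\label{l:descend}
Assume (E1). Then no required sketch is missing, and every set $V_\ell$ that is constructed satisfies:
\begin{itemize}
\item[(i)] $a_\ell(x^*)\in V_\ell$.
\item[(ii)] If $|V_\ell|\geq2$, then $R\leq6\cdot2^\ell$, and each $u\in V_\ell$ has $(u,\ell)$ marked and $\norm{y-u}\leq10\cdot2^\ell$.
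\end{itemize}
Moreover, if Finish$(s)$ is called then $R>2^s$, and if the loop ends then the output is $x^*$.
\end{lemma}
\begin{proof}
Both properties hold for $V_L$. Assume that they hold for $V_{\ell+1}$. Then $a_\ell(x^*)\in W_\ell$, and by \eqref{eq:anc} the diameter of $W_\ell$ is at most $20\cdot2^{\ell+1}+2\cdot2^{\ell+1}=44\cdot2^\ell$. If $|W_\ell|=1$ we are done. Otherwise $(u,\ell)$ is marked and \eqref{eq:coarse} holds for every $u\in W_\ell$.

If step 3 calls Finish, then $\norm{y-a_\ell(x^*)}>4\cdot2^\ell$, and so $R>2^{\ell+1}$ by \eqref{eq:anc}. If it does not, then some $u$ has $\norm{y-u}\leq6\cdot2^\ell$, so $R\leq6\cdot2^\ell$. It follows that $\norm{y-a_\ell(x^*)}\leq8\cdot2^\ell$, so $a_\ell(x^*)$ is kept in step 4. Every point that is kept lies within $10\cdot2^\ell$ of $y$.

Finally, two points of $V_{-5}$ would be at distance at most $20/32<1$, which is impossible. Hence $V_{-5}=\{a_{-5}(x^*)\}=\{x^*\}$.
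\end{proof}

\begin{lemma}\label{l:finish}
Assume (E1)--(E3). If Finish$(s)$ is called, it returns a $(1+\epsilon)$-approximate nearest neighbor of $y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:descend}, $2^s<R$ and $x^*$ receives a score. Every scored point lies within $12R$ of $y$. Indeed, by \eqref{eq:anc} its distance is at most $R+4\cdot2^s$ if $|V_s|=1$, and at most $12\cdot2^s$ otherwise.

If all estimates were exact, the sums would telescope, and the score of $x$ would be $\norm{y-x}^2$ minus a quantity that does not depend on $x$. We bound the error in a score.
\begin{itemize}
\item The fine sketch, if it is used, contributes at most $7\eta\,2^{2s+8}\leq1792\eta R^2$, by (E2).
\item The edges on the path have distinct levels. Those with $2^{\ell(x)}\geq12\eta R$ contribute at most $\sum_{t\geq1}72\eta\sqrt t\,2^{-t}R^2\leq144\eta R^2$, by (E3).
\item For the other edges, the numbers $2^{\ell(x)}$ sum to at most $24\eta R$. By Lemma~\ref{l:edge}(b), they contribute at most $10\cdot24\eta R\cdot12R=2880\eta R^2$.
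\end{itemize}
The total is below $5000\eta R^2$. So the output $x$ satisfies $\norm{y-x}^2\leq(1+10^4\eta)R^2\leq(1+\epsilon)^2R^2$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:ub}.}
Suppose that $k<d$. By Lemmas~\ref{l:events}--\ref{l:finish}, each query fails with probability at most $\gamma=\delta/(2q)$. Alice can sample the matrices herself and append their descriptions. With Lemma~\ref{l:size} and a union bound, this gives the polynomial-time sketch.

For the smaller size we use Newman's argument~\cite{New91}. There are at most $|G|^{n+1}$ pairs $(X,y)$. By a Chernoff bound, there is a list of $O(\gamma^{-1}nd\log(2\Phi))$ settings of all the coins, of which at most a $2\gamma$ fraction fail on any one pair. Alice uses a random entry of the list and sends its index. Since $\log(q/\delta)\leq k\leq B(k)$, the index takes $O(nB(k)+\log d)$ bits. A union bound over the queries completes this case.

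Now suppose that $k\geq d$, so the sketch is deterministic. Events (E2) and (E3) always hold. Inequality \eqref{eq:coarse} holds whenever $\norm{y-u}\leq2^{\ell+4}/\eta$. If this is true for every coarse sketch that Bob consults, the proofs of Lemmas~\ref{l:descend} and~\ref{l:finish} apply unchanged.

Otherwise, consider the first level $\ell$ at which he consults some $u\in W_\ell$ with $\norm{y-u}>2^{\ell+4}/\eta$. Lemma~\ref{l:descend} is valid up to this moment. So $W_\ell$ has diameter at most $44\cdot2^\ell$, and the set $X'=\{x:a_\ell(x)\in W_\ell\}$ contains $x^*$. All of $X'$ lies within $46\cdot2^\ell<3\eta\norm{y-u}$ of $u$. Hence every point of $X'$ is a nearest neighbor up to the factor $(1+3\eta)/(1-3\eta)\leq1+\epsilon$. Whatever happens afterwards, the algorithm returns a point of $X'$. \qed

\appendix

\section{Deferred Proofs from Section~\ref{s:sketch}}\label{s:deferred}

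\begin{proof}[Proof of Lemma~\ref{l:marked}]
Suppose that $(u,\ell)$ is marked and $u\in N_{\ell+7}$. Choose another point $u'\in N_\ell$ within $44\cdot2^\ell$ of $u$. Points of $N_{\ell+7}$ are at least $128\cdot2^\ell$ apart, so $u'\notin N_{\ell+7}$, and different points $u$ choose different points $u'$. Hence level $\ell$ has at most $2|N_\ell\setminus N_{\ell+7}|$ marked pairs. Each point belongs to $N_\ell\setminus N_{\ell+7}$ for at most seven values of $\ell$.
\end{proof}

\paragraph{The shared matrix}
Let $m_0$ be the least power of four that is at least $C_1\kappa/\eta^2$, for a large constant $C_1$, and let $m=\min\{d,m_0\}$. By \eqref{eq:F}, $m=O(F_\eta(\kappa))$. If $m=d$, let $\Pi$ be the identity. Otherwise, let $\Pi$ be an $m\times d$ matrix with $2m$-wise independent uniform entries $\pm1/\sqrt m$. Such a matrix is described by $O(m\log d)$ bits. For fixed $v,w$ and $0<\alpha\leq1$, it satisfies
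\begin{equation}\label{eq:jl}
 \Pr\big[\,|\ip{\Pi v}{\Pi w}-\ip vw|>\alpha\norm v\norm w\,\big]\leq2e^{-\Omega(\alpha^2m)}.
\end{equation}
This is standard (compare~\cite{CW09}). For unit vectors and independent entries, the error is an average of $m$ centered subexponential variables, so its $L_j$ norm is $O(\sqrt{j/m})$ for $j\leq m$. The error is quadratic in the entries, so its even moments of order $j\leq m$ are unchanged under $2m$-wise independence. Markov's inequality then gives \eqref{eq:jl}.

\begin{proof}[Proof of Lemma~\ref{l:edge}]
Let $v=x-p$ and $\bar\kappa=\min\{\kappa,d\}$, and let $h$ be the largest power of two that is at most $\eta r/(8\sqrt{\bar\kappa})$. If $\norm{\Pi v}>2r$, set $z=0$. Otherwise obtain $z\in\Z^m$ by rounding each coordinate of $\Pi v/h$ to an adjacent integer. The rounding is independent and unbiased if $\kappa<d$, and downward if $\kappa\geq d$. Alice stores $z$, and both players set $\hat v=h\Pi^\top z$.

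We have $\norm z\leq32\sqrt{\bar\kappa}/\eta+\sqrt m$. Write each $z_i$ in a prefix code of length $O(\log(2+z_i^2))$. By concavity, the total length is
\[
 O\Big(m+m\log\big(1+\bar\kappa/(\eta^2m)\big)\Big)=O(F_\eta(\kappa)),
\]
where we used that $m\log(1+a/m)$ increases with $m$.

We claim that for fixed $w$ and $1\leq t\leq\eta^{-2}$,
\begin{equation}\label{eq:dir}
 |\ip{\hat v-v}w|\leq\eta\sqrt t\,r\norm w\quad\text{with probability at least }1-2^{-\kappa t}.
\end{equation}
If $\kappa\geq d$, then $\Pi$ is the identity and $\norm{\hat v-v}\leq h\sqrt d\leq\eta r$. Otherwise write
\[
 \ip{\hat v-v}w=\big(\ip{\Pi v}{\Pi w}-\ip vw\big)+\ip{hz-\Pi v}{\Pi w}.
\]
By \eqref{eq:jl}, except with probability $6e^{-\Omega(C_1\kappa t)}$, we have $\norm{\Pi v}\leq2r$ and $\norm{\Pi w}\leq2\norm w$, and the first term is at most $\frac12\eta\sqrt t\,r\norm w$ in absolute value. Given such a $\Pi$, Hoeffding's inequality shows that the second term exceeds this bound with probability at most $2\exp(-\eta^2tr^2/(8h^2))\leq2e^{-8\kappa t}$. This proves \eqref{eq:dir} when $C_1$ is large.

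Next, Alice rounds $\norm v^2+2\ip p{\hat v}$ to the nearest multiple $b$ of $\eta r^2$. She stores $b$ modulo $14r^2/\eta$, which takes $O(\log(1/\eta))=O(F_\eta(\kappa))$ bits. Let $E_0=b-2\ip y{\hat v}$. Bob outputs the number $E\in[-7r^2/\eta,7r^2/\eta)$ that is congruent to $E_0$ modulo $14r^2/\eta$.

We have $\Delta=\norm v^2-2\ip{y-p}v$, so $|\Delta|\leq3rR$. In case (a), apply \eqref{eq:dir} with $w=y-p$ to get
\[
 |E_0-\Delta|\leq\eta r^2+2|\ip{y-p}{\hat v-v}|\leq3\eta\sqrt t\,rR .
\]
Then $|E_0|\leq6rR\leq6r^2/\eta$, so $E=E_0$. In case (b), $|E-\Delta|\leq7r^2/\eta+3rR\leq10rR$.
\end{proof}

The range sketch relies on the following lemma. It combines syndrome coding~\cite{Wyn74}, concatenated codes~\cite{For66}, and the bit-by-bit decoding of Construction D lattices~\cite{BS83}.

\begin{lemma}\label{l:syn}
Let $m,A\geq1$. Every $z\in\Z^m$ has a deterministic encoding of $O(m\log(2A))$ bits, from which $z$ can be computed given any $z'\in\Z^m$ with $\norm{z-z'}\leq A\sqrt m$. Encoding and decoding take polynomial time.
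\end{lemma}
\begin{proof}
We first show that for $\beta\leq1/4$, a string in $\{0,1\}^m$ can be recovered from $O(m\sqrt\beta)$ stored bits and a copy with at most $\beta^2m$ errors. Cut the string into blocks of length $b=\lceil\log(m+1)\rceil$. Color $\{0,1\}^b$ greedily so that distinct strings within Hamming distance $2\beta b$ get different colors. This uses $V\leq2^{bH_2(2\beta)}$ colors, where $H_2$ is the binary entropy. Store the color of each block in $\lceil\log V\rceil\leq2\log V$ bits, for a total of $O(m\sqrt\beta)$. The colors correct every block with at most $\beta b$ errors. At most $f=\lfloor\beta m/b\rfloor$ blocks remain wrong. View the blocks as elements of $\mathbb F_{2^b}$, and store the $2f$ Reed--Solomon syndromes that correct $f$ errors. They take at most $2\beta m$ bits.

Now let $j_0=\lceil\log(8A)\rceil$, and store $z\bmod2^{j_0}$. Suppose that Bob knows $z\bmod2^j$ for some $j\geq j_0$. Let $z^{(j)}$ be the vector congruent to $z$ modulo $2^j$ with $z^{(j)}-z'\in[-2^{j-1},2^{j-1})^m$. It differs from $z$ only where $|z_i-z_i'|\geq2^{j-1}$. There are at most $\beta_j^2m$ such coordinates, where $\beta_j=2A/2^j\leq1/4$. If $\beta_j^2m<1$, then $z=z^{(j)}$. Otherwise, apply the first part to the string $(\lfloor z_i/2^j\rfloor\bmod2)_i$, with the corresponding string of $z^{(j)}$ as the noisy copy. This gives $z\bmod2^{j+1}$. The total size is $mj_0+O(m\sum_{j\geq j_0}\sqrt{\beta_j})=O(m\log(2A))$.
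\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:range}]
Let $\bar u=\Pi u$ and $\bar y=\Pi y$. By \eqref{eq:jl}, with probability at least $1-2^{-\kappa}$ we have $\norm{\bar y-\bar u}^2=(1\pm\eta)\norm{y-u}^2$. In that event, passing to $\bar u,\bar y$ changes $\min\{\norm{y-u}^2,r^2\}$ by at most $\eta r^2$. Fix such a $\Pi$.

Let $g$ be the largest power of two that is at most $r/\sqrt m$. Let $z$ and $z'$ be the integer vectors nearest to $\bar u/g$ and $\bar y/g$, and put $c=gz$. Then
\[
 \norm{c-\bar u}\leq r/2,\qquad\norm{z-z'}\leq2\sqrt m\,(1+\norm{\bar y-\bar u}/r).
\]
Alice stores the following.
\begin{itemize}
\item The encoding of $z$ from Lemma~\ref{l:syn}, with $A=4$ if $\kappa$ is finite and $A=4/\eta$ otherwise.
\item An edge sketch of the pair $(\bar u,c)$ in $\R^m$. It needs no further projection, since $m\leq m_0$.
\item If $\kappa$ is finite, a fingerprint of $z$. Any integer vector $z''$ with $\norm{gz''-\bar y}\leq2r$, as well as $z$ itself, can be written with $O(m\log(2d\Phi))$ bits. Read these bits as a polynomial, and store a random point of a large enough finite field together with the value at that point. Collision probability $2^{-\kappa}$ costs $O(\kappa+\log m+\log\log(4d\Phi))$ bits.
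\end{itemize}
The total size is as claimed.

Bob decodes a candidate $z''$ using $z'$. He accepts it if $\norm{gz''-\bar y}\leq2r$ and, for finite $\kappa$, the fingerprint matches. If he does not accept, he outputs $r^2$. When $\norm{\bar y-\bar u}\leq r$, he decodes $z$ and accepts it. So upon rejection, his output equals $\min\{\norm{\bar y-\bar u}^2,r^2\}$.

For finite $\kappa$, he accepts a wrong candidate with probability at most $2^{-\kappa}$. For $\kappa=\infty$ and $\norm{y-u}\leq r/\eta$, the candidate is always right. After accepting, he outputs $\min\{r^2,\norm{\bar y-gz''}^2+E'\}$, where $E'$ is the edge estimate. If $z''=z$, then Lemma~\ref{l:edge}(a) with $R=2r$ and $t=1$ bounds the error by $6\eta r^2$, except with probability $2^{-\kappa}$.
\end{proof}

\section{Lower Bound for Nearest Neighbor Sketching}\label{s:lb}

This appendix proves Theorem~\ref{thm:lb}. Consider a protocol whose sketch $M$ has $S$ bits, so that its entropy satisfies $H(M)\leq S$. Except in the proof of the $\log d$ term, we let all the coins $\omega$ be public. Put $\lambda'=\min\{\lambda,\log n\}$, so that $k=\lambda'+\log(q/\delta)$.

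\subsection{Preliminaries}

By running his algorithm several times on the same sketch, Bob can answer any $Q=q\lfloor1/(3\delta)\rfloor$ queries, all correctly with probability at least $2/3$. Here $Q\geq q/(6\delta)$, and $Q=\infty$ if $\delta=0$.

The next lemma is the usual information argument for augmented indexing, in the form that we need.

\begin{lemma}\label{l:info}
Let $Z_1,\ldots,Z_N,\omega$ be independent, where $Z_i$ has law $\mu_i$. Let $\A_i$ be a set determined by $(M,\omega,Z_1,\ldots,Z_{i-1})$ that always satisfies $\mu_i(\A_i)\leq\beta$. Suppose that the average of $\Pr[Z_i\in\A_i]$ over $i$ is at least $p$. Then $H(M)\geq N(p\log(1/\beta)-1)$. If $\beta=1/2$ and $p\geq0.6$, then $H(M)=\Omega(N)$.
\end{lemma}
\begin{proof}
By the chain rule, $H(M)\geq\sum_iI(Z_i;M,\omega,Z_{<i})$. The event $Z_i\in\A_i$ has probability at most $\beta$ when $Z_i$ is replaced by an independent copy. For $p\geq\beta$, data processing and convexity therefore give $H(M)\geq N\cdot\mathrm{KL}(p\|\beta)$, where $\mathrm{KL}$ is the binary relative entropy. Both claims follow. For $p<\beta$ the first claim is trivial.
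\end{proof}

A \emph{box} is a translate of $\{-\Psi,\ldots,\Psi\}^D\times\{0\}^{d-D}$.

\begin{lemma}\label{l:boxes}
There are constants $c_0,C_0>0$ such that the following holds. If $1\leq\nu\leq d$ is an integer and $2\leq n\leq(2\Phi)^{c_0\nu}$, then $G$ contains $n$ boxes with $D=\Omega(d)$ and $\log(2\Psi)=\Omega(\log(2\Phi))$, such that:
\begin{itemize}
\item[(i)] If a query lies in a box that contains a data point, all its $2$-approximate nearest neighbors lie in that box.
\item[(ii)] A subset of the boxes with at most $m$ points in each has doubling dimension at most $\max\{\log m,C_0\nu\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\varrho=\Psi\sqrt D$ be the radius of a box. We choose centers that lie in a subspace of dimension at most $\nu$ and are at least $8\varrho$ apart.

Suppose first that $\Phi$ exceeds a large constant $\Phi_0$. Take $D=d$ and $\Psi=\lfloor\sqrt\Phi\rfloor$. A ball of radius $12\Psi\sqrt\nu$ in $\R^\nu$ contains $O(\Psi)^\nu$ integer points. So a greedy choice gives $(2\Phi)^{\nu/4}$ points of $\{-(\Phi-\Psi),\ldots,\Phi-\Psi\}^\nu$ that are at least $12\Psi\sqrt\nu$ apart. Repeat each point $\lfloor d/\nu\rfloor\geq d/(2\nu)$ times and pad with zeros.

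Now suppose that $\Phi\leq\Phi_0$. For small $c_0$, the hypothesis forces $\nu\geq256$. Take $\Psi=1$ and $D=\lfloor d/256\rfloor$. By the Gilbert--Varshamov bound, there is a code in $\{\pm1\}^{\lfloor\nu/2\rfloor}$ with relative distance $1/4$ and size $2^{\Omega(\nu)}$, which is at least $n$ for small $c_0$. Repeat each codeword so that it fills between $d/4$ and $d/2$ coordinates, avoiding the first $D$. The resulting centers are at least $\sqrt d/2\geq8\varrho$ apart.

Points in one box are at most $2\varrho$ apart, and points in different boxes are at least $6\varrho$ apart. This gives (i). For (ii), a subset of one box is covered by $m$ singletons. Any other subset has diameter $\Delta\geq6\varrho$. The centers of the boxes that it meets have diameter at most $4\Delta/3$, so they split into $2^{C_0\nu}$ classes of diameter at most $\Delta/6$. The corresponding parts of the subset have diameter at most $\Delta/6+2\varrho\leq\Delta/2$.
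\end{proof}

\paragraph{The cost of the numbering}
Fix any allowed set of $n$ points and number it at random. Querying a data point reveals its number with probability at least $2/3$. By Fano's inequality, $S\geq\log n!-n(1+\frac13\log n)$. Also $S\geq1$, since $n\geq2$. Hence, without renumbering,
\begin{equation}\label{eq:labels}
 S=\Omega(n\log n).
\end{equation}

Take $\nu=\min\{d,\lfloor\lambda/C_0\rfloor\}$. If the constant $C$ in Theorem~\ref{thm:lb} is large, the hypothesis of Lemma~\ref{l:boxes} can fail only when $\nu=d$ and $n>(2\Phi)^{c_0d}$. In that case every subset of $G$ has doubling dimension at most $C_0d\leq\lambda$, and $B(k)+\log d=O(d\log(2\Phi))=O(\log n)$. So \eqref{eq:labels} proves the first part of the theorem, and the second part excludes this case. From now on we assume that the boxes exist.

\paragraph{Gadgets}
A \emph{gadget} is a random list of $m\leq2^{\lambda'}$ points in $\{-\Psi,\ldots,\Psi\}^D$. Alice places independent gadgets in the first $\lfloor n/m\rfloor$ boxes. She puts each leftover point, and each repetition of a point within a gadget, alone in an unused box. By Lemma~\ref{l:boxes}, the dataset has doubling dimension at most $\lambda$, and Bob can query each gadget separately.

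\subsection{The Number of Scales}

\begin{lemma}\label{l:scales}
$H(M)\geq\Omega(n\log\log(4D\Psi))-O(n)$.
\end{lemma}
\begin{proof}
The integers $0,\ldots,\max\{D,\Psi\}$ embed in a box, either along one axis or in unary. Distances become $|t-t'|$ or $|t-t'|^{1/2}$. In both cases, a $2$-approximate nearest neighbor in the box is a $4$-approximate one on the line. Let $J=\lfloor\log_8\max\{D,\Psi\}\rfloor$, which we may assume is large.

Choose $\sigma\in\{0,1\}^J$ and $a\in[J]$ uniformly. The gadget depends only on $Z=(a,\sigma_{<a})$. It consists of $t_0=\sum_{j<a}\sigma_j8^{J-j}$ and $t_1=t_0+8^{J-a}$. The query $\sum_{j\leq J}\sigma_j8^{J-j}$ is more than six times closer to $t_{\sigma_a}$ than to the other point, so its answer must be $t_{\sigma_a}$.

Fix $M$ and $\omega$. Let $f(\sigma)=1$ if Bob names the first point of this gadget on that query, and $f(\sigma)=-1$ otherwise. For uniform $\sigma$, define $c(a,\sigma_{<a})=\E[f(\sigma)(-1)^{\sigma_a}\mid\sigma_{<a}]$. Up to sign, these are the increments of the martingale $\E[f\mid\sigma_{\leq a}]$. Their squares sum to at most $1$ in expectation. So the set $\A=\{Z:c(Z)\geq1/6\}$ has measure at most $36/J$.

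On the other hand, $\sigma_{\geq a}$ is uniform given $(M,\omega,Z)$, so correctness gives $\E\,c(Z)\geq1/3$ under the joint distribution. As $c\leq1$, we get $\Pr[Z\in\A]\geq1/6$. Apply Lemma~\ref{l:info} to the $\lfloor n/2\rfloor$ gadgets.
\end{proof}

\subsection{Constant Accuracy or Constant Dimension}

\begin{lemma}\label{l:coarse}
$H(M)\geq\Omega(n\min\{D,\log(q/\delta)\})-O(n)$. With private coins, also $S=\Omega(\log D)$.
\end{lemma}
\begin{proof}
For $1\leq s\leq D$, consider the gadget $(u,-u)$ with $u$ uniform in $\{\pm1\}^s$. Say that $u$ and $u'$ \emph{conflict} if $u$ and $-u'$ differ in fewer than $s/5$ coordinates. In that case, the query $u$ must be answered by the first point under the input $u$, and by the second point under the input $u'$.

A set $\A$ without conflicts has measure at most $e^{-s/50}$. To see this, let $\varphi$ be the Hamming distance to $\A$. It vanishes on $\A$ and is at least $s/5$ on $-\A$. So on one of these two sets it is at least $s/10$ away from its mean, and McDiarmid's inequality applies.

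For the first claim, take $s=\min\{D,\lfloor\log Q\rfloor\}$; if $s=0$ there is nothing to prove. Bob asks all $2^s$ queries in $\{\pm1\}^s$. The set of inputs for which all his answers are correct has no conflicts, and it contains the true input with probability at least $2/3$. Apply Lemma~\ref{l:info}.

For the second claim, take $s=D$ and fix all gadgets but one. Classify the inputs $u$ by rounding the probability of each message down to a multiple of $2^{-S-2}$. Two inputs in one class have message distributions within total variation distance $1/4<1/3$, so they do not conflict. There are at most $2^{(S+3)2^S}$ classes. Hence $(S+3)2^S\geq D/50$.
\end{proof}

\begin{lemma}\label{l:line}
$H(M)\geq\Omega(n\log\min\{\Psi,1/\epsilon\})-O(n)$.
\end{lemma}
\begin{proof}
Let $J=\lfloor\log\min\{\Psi/2,1/\epsilon\}\rfloor$, and assume that $J\geq1$. Put $\xi=\sum_{0\leq j<J}2^ju_j$, with independent uniform signs $u_j$. The gadget is the pair $\xi\pm2^J$ on one axis. Given the signs $u_i$ with $i>j$, Bob queries $\tilde\xi=\sum_{i>j}2^iu_i$. The difference $\xi-\tilde\xi$ is a nonzero integer with sign $u_j$ and absolute value below $2^J$. The two distances thus have ratio at least $(2^J+1)/(2^J-1)>1+\epsilon$, and a correct answer reveals $u_j$. Apply Lemma~\ref{l:info} to all the signs, ordered by decreasing $j$.
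\end{proof}

\subsection{Encoding Matrices in a Small Cube}

We use the following theorem of Spencer~\cite{Spe85}. There is a constant $K$ such that, for every $b\times b$ matrix with entries in $[-1,1]$ and every vector in $[0,1]^b$, the vector can be rounded to $\{0,1\}^b$ while changing each coordinate of its image by at most $K\sqrt b$.

\begin{lemma}\label{l:flat}
Let $h,b,P\geq1$ be integers with $\epsilon P^2\sqrt b<1/1200$. There are points $x(\xi)$ for all matrices $\xi\in[-P,P]^{h\times b}$, and points $y(w,l)$ for all $w\in\{-P,\ldots,P\}^h$ and $l\in[b]$, with the following properties. They all lie in $\{-P,\ldots,P\}^{O(hb)}$, and
\begin{equation}\label{eq:margin}
 \sum_{i=1}^hw_i(\xi_{il}-\xi'_{il})\geq\frac{\norm w_1+h}{50}
\end{equation}
implies $\norm{y(w,l)-x(\xi')}>(1+\epsilon)\norm{y(w,l)-x(\xi)}$.
\end{lemma}
\begin{proof}
Let $N$ be a large constant multiple of $b$, and let $\theta=N/(4\sqrt b)$, so that $\theta\geq100K\sqrt b$. There is a sign matrix $\Gamma\in\{\pm1\}^{N\times b}$ with $\norm{\Gamma a}_1\geq N\norm a/4$ for all $a\in\R^b$. This is a form of Kashin's theorem~\cite{Kas77}, and we recall the proof. For a unit vector $a$ and a random $\Gamma$, the quantity $\norm{\Gamma a}_1$ is a sum of $N$ independent subgaussian variables with means in $[1/\sqrt3,1]$. It therefore lies in $[N/2,2N]$ with probability $1-e^{-\Omega(N)}$. A union bound over a $\frac1{10}$-net of the sphere gives the lower bound $N/2-2N/9\geq N/4$ on the whole sphere.

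The convex set $\Gamma^\top[-1,1]^N$ has support function $\norm{\Gamma a}_1$, so it contains the ball of radius $N/4$. Hence for each row $\xi_i$ there is $v\in[-P,P]^N$ with $\Gamma^\top v=\theta\xi_i$. Moving $v$ along the kernel of $\Gamma^\top$, we may assume that at most $b$ of its coordinates are not integers. Spencer's theorem rounds these and gives $v_i\in\{-P,\ldots,P\}^N$ with $\norm{\Gamma^\top v_i-\theta\xi_i}_\infty\leq\theta/100$.

Let $x(\xi)$ be $(v_1,\ldots,v_h)$, followed by $hN+4$ coordinates that bring its squared norm to exactly $hNP^2$. This is possible because the deficit is a multiple of $P^2$ plus a remainder below $P^2$, and the remainder is a sum of four squares. Let $y=y(w,l)$ be $(w_1\Gamma_l,\ldots,w_h\Gamma_l)$ followed by zeros, where $\Gamma_l$ is column $l$ of $\Gamma$. Under \eqref{eq:margin},
\[
 \norm{y-x(\xi')}^2-\norm{y-x(\xi)}^2=2\ip y{x(\xi)-x(\xi')}\geq\frac{2\theta h}{50}=\frac{hN}{100\sqrt b}.
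\]
Since $\norm{y-x(\xi)}^2\leq4hNP^2$, the right side exceeds $3\epsilon\norm{y-x(\xi)}^2$. Finally, $(1+\epsilon)^2\leq1+3\epsilon$.
\end{proof}

Call a triple $(s,b,P)$ of positive integers \emph{admissible} if
\[
 C_2sb\leq D,\qquad P\leq\Psi,\qquad C_2\epsilon P^2\sqrt b\leq1 .
\]
Here $C_2$ is a constant so large that Lemma~\ref{l:flat} then applies with any $h\leq3s$, and its points fit in a box.

\subsection{Lower Bound in Terms of $q/\delta$}

\begin{lemma}\label{l:digits}
If $(s,b,P)$ is admissible and $s\leq2\log(q/\delta)$, then $H(M)=\Omega(nsb\log(2P))$.
\end{lemma}
\begin{proof}
After decreasing $s$ by at most a constant factor, we may assume that $(3^s-1)/2\leq Q$. Let $J$ be the largest integer with $\sum_{0\leq j<J}32^j\leq P$, so that $J=\Omega(\log(2P))$. Choose $U_0,\ldots,U_{J-1}\in\{\pm1\}^{s\times b}$ uniformly and independently. Let $\xi$ be the $2s\times b$ matrix whose first $s$ rows are $\sum_j32^jU_j$ and whose other entries all equal $P$. The gadget is $(x(\xi),x(-\xi))$.

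Suppose that Bob knows $U_i$ for $i>j$ and wants column $l$ of $U_j$, which we call $u$. Let $\tilde\xi\in\Z^s$ be column $l$ of $\sum_{i>j}32^iU_i$. For $v\in\{0,\pm1\}^s$, let
\[
 w(v)=(Pv_1,\ldots,Pv_s,\,-v_1\tilde\xi_1,\ldots,-v_s\tilde\xi_s).
\]
Then $\sum_iw(v)_i\,\xi_{il}=32^jP\,(\ip vu\pm s/31)$. If $\ip vu\geq s/10$, the left side of \eqref{eq:margin} for the pair $\xi,-\xi$ is at least $2Ps(\frac1{10}-\frac1{31})$, and the right side is at most $4Ps/50$. So the query $y(w(v),l)$ must be answered by the first point. Symmetrically, if $\ip vu\leq-s/10$, it must be answered by the second.

Bob asks one such query for each pair $\pm v\neq0$. He guesses any $u'\in\{\pm1\}^s$ that is consistent with the answers under these two rules, or an arbitrary vector if there is none. With probability at least $2/3$ all answers are correct, so $u$ is consistent. Then $u'$ and $u$ differ in fewer than $s/10$ places, since otherwise they would force opposite answers for $v=\pm(u-u')/2$. So on average he guesses an entry of $u$ with probability at least $\frac23\cdot\frac9{10}=0.6$. Apply Lemma~\ref{l:info} to all $\lfloor n/2\rfloor sbJ$ signs, ordered by decreasing $j$.
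\end{proof}

\subsection{Lower Bound in Terms of $\lambda$}

\begin{lemma}\label{l:clusters}
If $(s,b,P)$ is admissible, $s\geq144$ and $s\log(2P)\leq2\lambda'$, then $H(M)=\Omega(nsb\log(2P))$.
\end{lemma}
\begin{proof}
Let $A=\lfloor P^{1/3}\rfloor$, $\Sigma=\{0,\ldots,A\}$ and $m=\lfloor|\Sigma|^{s/12}\rfloor$. Then $2^{12}\leq m\leq2^{\lambda'}$ and $\log m=\Omega(s\log(2P))$. For $i\in[m]$ and $l\in[b]$, choose a word $Z_{i,l}\in\Sigma^s$ uniformly and independently. Form column $l$ of a $3s\times b$ matrix $\xi^{(i)}$ by replacing each letter $a$ of $Z_{i,l}$ with the three entries $(Aa,Aa,Aa^2)$. The gadget is $(x(\xi^{(1)}),\ldots,x(\xi^{(m)}))$.

For a word $z\in\Sigma^s$, form $w(z)$ by replacing each letter $a$ with $(a,a,-1)$. For $z=Z_{i,l}$, the left side of \eqref{eq:margin} for the pair $\xi^{(i)},\xi^{(i')}$ equals $A\norm{Z_{i,l}-Z_{i',l}}^2$. The right side is at most $6As/50$. So \eqref{eq:margin} holds if the two words differ in at least $s/4$ places.

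By the Chernoff bound, two independent words fail to do so with probability at most $2^{-s\,\mathrm{KL}(3/4\,\|\,1/|\Sigma|)}\leq|\Sigma|^{-s/6}$. The last inequality is a direct computation for $|\Sigma|=2$, and follows from $\mathrm{KL}(\frac34\|\frac1{|\Sigma|})\geq\frac34\log|\Sigma|-H_2(\frac14)$ for $|\Sigma|\geq3$. Hence, with probability at least $1-1/m$, the only correct answer to the query $y(w(Z_{i,l}),l)$ is point $i$. Bob gives this answer with probability at least $1/2$.

Fix $M$, $\omega$, the gadget and $l$. Let $\A_{i,l}$ be the set of words $z$ for which Bob answers $y(w(z),l)$ with point $i$. These $m$ sets are disjoint, so at most $m/4$ of them have measure above $4/m$. Replace those by the empty set. The average of $\Pr[Z_{i,l}\in\A_{i,l}]$ is still at least $1/4$. Lemma~\ref{l:info}, applied to all the words, gives
\begin{equation}\label{eq:clusters}
 H(M)\geq\lfloor n/m\rfloor\,mb\left(\tfrac14\log(m/4)-1\right)\geq\tfrac18\lfloor n/m\rfloor\,mb\log m .
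\end{equation}
Since $m\leq n$, the lemma follows.
\end{proof}

\subsection{Conclusion}

Let $T=\min\{k/(\epsilon^2D),1/\epsilon^2,\Psi\}$. By Lemma~\ref{l:boxes}, $D\log(1+T)+\log\log(4D\Psi)=\Omega(B(k))$. Lemmas~\ref{l:scales} and~\ref{l:coarse} give the terms $n\log\log(4D\Psi)$ and $\log d$, and \eqref{eq:labels} absorbs every additive loss of $O(n)$. It remains to obtain the term $nD\log(1+T)$. Let $\epsilon_0$ be a small constant.

\textbf{Case I:} $\epsilon>\epsilon_0$. Then $D\log(1+T)=O(\log n+\min\{D,\log(q/\delta)\})$. Use \eqref{eq:labels} and Lemma~\ref{l:coarse}.

\textbf{Case II:} $D<32C_2$. Then $D\log(1+T)=O(1+\log\min\{\Psi,1/\epsilon\})$. Use Lemma~\ref{l:line}.

\textbf{Case III:} $\epsilon\leq\epsilon_0$ and $D\geq32C_2$. Set $P=\max\{1,\lfloor T^{1/6}\rfloor\}$ and
\[
 b=\left\lfloor\min\left\{\frac D{C_2},\frac1{(C_2\epsilon P^2)^2}\right\}\right\rfloor,\qquad
 s=\max\left\{1,\left\lfloor\min\left\{\frac D{C_2b},\frac k{\log(2P)}\right\}\right\rfloor\right\}.
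\]
Since $\epsilon P^2\leq\epsilon^{1/3}$, we have $b\geq32$ when $\epsilon_0$ is small, and the triple is admissible. If $s<144$, apply Lemma~\ref{l:digits} to $(1,b,P)$. Otherwise $s\log(2P)\leq k=\lambda'+\log(q/\delta)$, so Lemma~\ref{l:digits} or Lemma~\ref{l:clusters} applies to $(s,b,P)$. Either way, $H(M)=\Omega(nsb\log(2P))$.

If the first term attains the minimum defining $b$, then $sb=\Omega(D)$. Otherwise $b=\Omega(\epsilon^{-2}P^{-4})$, and since $\log(2P)\leq P$ and $k/\epsilon^2\geq DT$,
\[
 sb=\Omega\left(\min\left\{D,\frac k{\epsilon^2P^5}\right\}\right)=\Omega(D\min\{1,T\}).
\]
In both cases $sb\log(2P)=\Omega(D\log(1+T))$. This proves the first part of Theorem~\ref{thm:lb}.

\paragraph{Renumbering}
Suppose now that Alice may renumber the points. Add to the public coins an infinite list of independent random functions $[n]\to[m]$, where $m$ is the gadget size. For each gadget, Alice appends to $M$ the index of the first function that maps the new number of its $i$th point to $i$, for all $i\in[m]$. This index is geometric with mean $m^m$, so its entropy is at most $m\log m+2$. Bob applies this function to his answers on that gadget.

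The proofs of Lemmas~\ref{l:scales}, \ref{l:line}, \ref{l:digits} and~\ref{l:clusters} now apply to the extended message. For two-point gadgets, the added entropy is $O(n)$. In Lemma~\ref{l:clusters} it is at most half of the bound \eqref{eq:clusters}, because $b\geq32$. Case I does not occur when $C\geq1/\epsilon_0$. We conclude that $S\geq\Omega(nB(k))-O(n)$, with constants that do not depend on $C$. Finally, $B(k)\geq\log(1+\min\{\epsilon^{-2},\Phi\})\geq\log C$, so $S=\Omega(nB(k))$ when $C$ is large. \qed

\end{document}
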